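\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Rup}{\bR^4_\uparrow}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LIS}{\mathrm{LIS}}
\newcommand{\Luce}{\mathrm{Luce}}
\newcommand{\Exp}{\mathrm{Exp}}

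\title{\textsc{Sharp asymptotics and fluctuations for the longest increasing subsequences of Luce permutations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the length of the longest increasing subsequence (LIS) of a Luce permutation with non-increasing weights.
Borga and Dubach found its order of magnitude, and proved a law of large numbers in the $\sqrt n$ regime for weights given by a $\cC^1$ log-concave function $f$.
Our first main result is an explicit centering for the LIS, with an error bound that is uniform over all non-increasing weights.
It gives sharp constants beyond the $\sqrt n$ regime, and it removes smoothness and log-concavity from the law of large numbers.
We also prove that the variational problem defining the limit constant $K(f)$ has a unique solution, as Borga and Dubach conjectured.
Our second main result identifies the fluctuations.
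Under a summability condition, which holds for the Sukhatme weights and whenever $f$ is bounded below, $(\LIS-2K(f)\sqrt n)/n^{1/6}$ converges in law and with all moments.
The limit is a last passage value of the directed landscape in a quadratic potential, and in general it is not a Tracy--Widom variable.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Longest increasing subsequences and their fluctuations}

For a permutation $\sigma$ of size $n$, let $\LIS(\sigma)$ be the largest $k$ for which there are $i_1<\dots<i_k$ with $\sigma(i_1)<\dots<\sigma(i_k)$.
When $\sigma$ is uniform, $\LIS(\sigma)$ is asymptotic to $2\sqrt n$ \cite{LS,VK}.
Baik, Deift and Johansson \cite{BDJ} proved that $(\LIS(\sigma)-2\sqrt n)/n^{1/6}$ converges to the GUE Tracy--Widom law, and Dauvergne and Vir\'ag \cite{DV} obtained the full scaling limit.

For non-uniform permutations, the first order is known in many cases.
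These include samples from a regular density \cite{DZ95} and Mallows permutations \cite{MS,BP}; see the survey \cite{BFW}.
Limit laws are much rarer.
Two examples are the Tracy--Widom limit for conjugacy-invariant permutations with few cycles \cite{Kam} and the Gaussian limit for Mallows permutations with a fixed parameter \cite{BB}.
This paper obtains a limit law for the Luce model.

\subsection{Luce permutations and permuton samples}

Let $\bth=(\theta_1\ge\dots\ge\theta_n)$ be positive weights.
The distribution $\Luce(\bth)$ describes the ranks at which $n$ items appear in weighted sampling without replacement.
Equivalently \cite[Theorem~2.1]{CDK}, $\tau_n\sim\Luce(\bth)$ has the relative order of $n$ independent exponential variables with rates $\theta_1,\dots,\theta_n$.
Following \cite{BD}, we sort the weights into the \emph{levels} $\Lambda_k:=(e^{-k-1},e^{-k}]$, $k\in\bZ$, and we set
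\[
m_k:=\#\{i:\theta_i\in\Lambda_k\},\qquad \kappa:=\#\{k:m_k>0\}.
\]
Multiplying all weights by an integer power of $e$ preserves the law and shifts $(m_k)$, so we may always assume that $\theta_1\le1$.

A \emph{weight function} is any non-increasing $f:[0,1)\to(0,1]$.
Its canonical weights are $\bth^{(n)}(f):=\big(f(\frac{i-1}n)\big)_{1\le i\le n}$, and we write $p_k$ for the length of the interval $\{f\in\Lambda_k\}$.
The Sukhatme weights correspond to $f(t)=1-t$.
Luce permutations with canonical weights converge to a permuton $\mu_f$ \cite{BCD}.
A sample $\sigma_{n,\mu_f}$ of this permuton is the permutation induced by $n$ independent copies of the point $(U,E/f(U))$, where $U$ is uniform on $[0,1)$ and $E\sim\Exp(1)$ is independent of $U$.
Finally, let
\begin{equation}\label{eq:Kf}
K(f):=\sup_v\cA_f(v),\qquad \cA_f(v):=\int_0^1\sqrt{f(t)v'(t)e^{-f(t)v(t)}}\dd t,
\end{equation}
where $v:[0,1)\to[0,\infty)$ is non-decreasing and right-continuous.

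Chatterjee, Diaconis and Kim \cite{CDK} asked for the behavior of $\LIS(\tau_n)$.
To our knowledge, the best results so far are those of Borga and Dubach.

\begin{theorem}[\cite{BD}]\label{th:BD}
\begin{enumerate}[label=(\roman*)]
\item For non-increasing weights, $\bE[\LIS(\tau_n)]\asymp\sum_k\sqrt{m_k}$.
\item Let $f$ be a $\cC^1$ weight function with $-\log f$ convex, and let $\tau_n\sim\Luce(\bth^{(n)}(f))$.
If $\bE[\LIS(\tau_n)]\asymp\sqrt n$, then $\LIS(\tau_n)/\sqrt n$ and $\LIS(\sigma_{n,\mu_f})/\sqrt n$ tend to $2K(f)$ in probability and in expectation.
\end{enumerate}
\end{theorem}

They conjectured that \eqref{eq:Kf} has a unique maximizer, of class $\cC^1$ \cite[Section~3.4]{BD}.
They also singled out the fluctuations of the LIS as an open problem \cite[Section~1.6]{BD}.

\subsection{The directed landscape}\label{sec:DL}

The directed landscape \cite{DOV} is a random continuous function $\cL$ on $\Rup:=\{(x,s;y,t):s<t\}$.
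Its restrictions $\cL(\cdot,t_{j-1};\cdot,t_j)$ are independent for $t_0<\dots<t_m$, and it satisfies the reverse triangle inequality
\[
\cL(x,s;w,r)+\cL(w,r;y,t)\le\cL(x,s;y,t).
\]
The variable $t^{-1/3}\cL(0,s;0,s+t)$ has the GUE Tracy--Widom law.
The \emph{length} of a continuous path $\gamma:[s,t]\to\bR$ is
\[
\|\gamma\|_\cL:=\inf_{s=t_0<\dots<t_m=t}\ \sum_{j=1}^m\cL\big(\gamma(t_{j-1}),t_{j-1};\gamma(t_j),t_j\big)\in[-\infty,\infty).
\]
It is additive under concatenation.
Almost surely, for all $(x,s;y,t)\in\Rup$ there is a \emph{geodesic} from $(x,s)$ to $(y,t)$, that is, a path of length $\cL(x,s;y,t)$ \cite[Lemma~13.2]{DOV}.
We also need the following weak form of \cite[Corollary~10.7]{DOV}.
For every bounded time interval there is a random variable $Z$, with moments of all orders, such that
\begin{equation}\label{eq:shape}
\Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le Z\,(t-s)^{1/4}(1+|x|+|y|)
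\end{equation}
for all $x,y\in\bR$ and all $s<t$ in that interval.

\subsection{Main results and organization of the paper}

For any non-increasing weights, define
\begin{equation}\label{eq:Ktheta}
K(\bth):=\max_{0=u_0\le u_1\le\dots\le u_n=\infty}\ \sum_{i=1}^n\sqrt{P_i},
\qquad P_i:=e^{-\theta_iu_{i-1}}-e^{-\theta_iu_i}.
\end{equation}
Our first main result says that $2K(\bth)$ is the right centering for the LIS.

\begin{theorem}\label{th:sharp}
For each $p\ge1$ there is a constant $C_p$ such that, for all $n$, all non-increasing positive weights $\bth$, and $\tau_n\sim\Luce(\bth)$,
\[
\big\|\LIS(\tau_n)-2K(\bth)\big\|_p\le C_p\sum_{k}m_k^{1/6}.
\]
\end{theorem}

We have $K(\bth)\asymp\sum_k\sqrt{m_k}$ (Lemma~\ref{lem:bounds}), and H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_km_k^{1/6}\le\kappa^{2/3}\Big(\sum_k\sqrt{m_k}\Big)^{1/3}.
\end{equation}
Hence $\LIS(\tau_n)/K(\bth)\to2$ in every $L^p$ as soon as the average of $\sqrt{m_k}$ over the occupied levels tends to infinity.
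For instance (Example~\ref{ex:constants}):
\begin{itemize}
\item if $\theta_i=q_n^i$ with $q_n\to1$ and $n(1-q_n)\to\infty$, then $\LIS(\tau_n)\sim\frac2{\sqrt e}\,n\sqrt{1-q_n}$;
\item if $\theta_i=\exp\big(-\frac n{n-i+1}\big)$, then $\LIS(\tau_n)\sim\sqrt{n/e}\,\log n$.
\end{itemize}
For canonical weights we obtain the following, which includes the conjecture above.

\begin{theorem}\label{th:LLN}
Let $f$ be a weight function with $\sum_k\sqrt{p_k}<\infty$, and let $\tau_n\sim\Luce(\bth^{(n)}(f))$.
Then $\LIS(\tau_n)/\sqrt n$ and $\LIS(\sigma_{n,\mu_f})/\sqrt n$ converge to $2K(f)<\infty$ in every $L^p$, $p<\infty$.
Moreover, \eqref{eq:Kf} has a unique maximizer $v_f$, which is $\cC^1$ if $f$ is continuous.
\end{theorem}

The hypothesis cannot be weakened.
Indeed $m_k/n\to p_k$, so if $\sum_k\sqrt{p_k}=\infty$ then $\bE[\LIS(\tau_n)]/\sqrt n\to\infty$ by Theorem~\ref{th:BD}(i) and Fatou's lemma.

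\medskip

Our second main result concerns the fluctuations.
We will see that $s_f(t):=\int_0^t(fv_f'e^{-fv_f})^{1/2}$ is an increasing bijection from $[0,1)$ to $[0,K(f))$.
Let $\phi_f$ be the right-continuous version of $f\circ s_f^{-1}$.
Define a positive measure on $(0,K(f))$ and a random variable by
\begin{equation}\label{eq:chi}
\nu_f(\mathrm ds):=\frac{-\mathrm d\phi_f(s)}{\int_s^{K(f)}\phi_f},
\qquad
\chi_f:=\sup_\gamma\Big\{\|\gamma\|_\cL-2\int_{(0,K(f))}\gamma^2\dd\nu_f\Big\},
\end{equation}
where $\gamma$ runs over the continuous paths on $[0,K(f)]$ that vanish at both ends.\footnote{This is the supremum over a Polish space of a Borel function of $(\cL,\gamma)$, so it is a universally measurable function of $\cL$.}

\begin{theorem}\label{th:fluct}
Let $f$ be a weight function with $\sum_kp_k^{1/6}<\infty$, and let $\tau_n\sim\Luce(\bth^{(n)}(f))$.
Then $\chi_f$ is almost surely finite and is not constant, and
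\[
\frac{\LIS(\tau_n)-2K(f)\sqrt n}{n^{1/6}}\longrightarrow\chi_f,
\qquad
\frac{\LIS(\sigma_{n,\mu_f})-2K(f)\sqrt n}{n^{1/6}}\longrightarrow\chi_f,
\]
in law and with all moments.
In particular, both variances are asymptotic to $\mathrm{Var}(\chi_f)\,n^{1/3}$.
\end{theorem}

The function $f$ need not be continuous.
The condition holds for $f(t)=(1-t)^\alpha$ with any $\alpha>0$, hence for the Sukhatme weights.
It also holds whenever $\inf f>0$, hence for the Mallows-like functions $f(t)=e^{-\beta t}$.
If $f$ is constant then $\nu_f=0$, and $\chi_f$ is the Tracy--Widom variable of \cite{BDJ}.
In general $\chi_f$ is not an affine image of that variable (Proposition~\ref{prop:notTW}).

\medskip

Section~\ref{sec:var} solves the two variational problems.
The solution provides coordinates in which the density of the model is at most $1$, with equality on the diagonal.
Section~\ref{sec:first} uses them to realize a Luce permutation as a subset of a homogeneous Poisson process, and deduces Theorems~\ref{th:sharp} and~\ref{th:LLN}.
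Section~\ref{sec:fluct} proves Theorem~\ref{th:fluct}.
The difficulty there is that the missing Poisson points lower the LIS by an amount of the same order as its fluctuations.
A rigidity property of the directed landscape (Lemma~\ref{lem:rigid}) shows that, in the limit, they act as a deterministic potential.
The results on Poisson last passage percolation that we use are stated in Appendix~\ref{app}.

\subsection{Notation}

A \emph{chain} is a finite subset of $\bR^2$ that is strictly increasing in both coordinates, and $\LIS(\cQ)$ is the largest size of a chain in $\cQ$.
We write $|I|$ for the length of an interval, $x_+:=\max(x,0)$, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable.
The relation $x\asymp y$ means that $x/y$ lies between two positive constants.
The constants $c,C,C_p$ may change from line to line.
In Section~\ref{sec:first} they never depend on the weights.

\subsection{Discussion and open questions}

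\paragraph{Relation to earlier methods.}
The decomposition into levels and the formula \eqref{eq:Kf} come from \cite{BD}, and the latter is an instance of the variational problem of Deuschel and Zeitouni \cite{DZ95}.
We solve it by bounding the density by a product that touches it along a curve.
This is the classical duality argument for supermodular costs in one-dimensional optimal transport.
The embedding in a Poisson process is rejection sampling.
The proof of Lemma~\ref{lem:rigid} exchanges time slabs one at a time; Dauvergne and Zhang \cite{DZh} used such a Lindeberg scheme to characterize the law of the directed landscape.
Our compactness argument for long chains is modeled on the treatment of geodesics in \cite{DV}.

\paragraph{What remains open.}
Theorem~\ref{th:sharp} does not identify the leading constant when $\kappa$ is comparable to $\sum_k\sqrt{m_k}$, as for $\theta_i=q^i$ with $q<1$ fixed.
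We do not obtain a limit law when $\sum_kp_k^{1/6}=\infty$.
For $f(t)=\exp(-(1-t)^{-\alpha})$, for example, Theorem~\ref{th:LLN} covers $\alpha<1$ and Theorem~\ref{th:fluct} covers $\alpha<1/5$.
Finally, all our arguments use the monotonicity of the weights.

\section{The variational problems}\label{sec:var}

\subsection{Profiles}

Let $K\in(0,\infty)$, and let $\phi:[0,K)\to(0,1]$ be non-increasing and right-continuous.
We extend $\phi$ by $1$ on $(-\infty,0)$.
For $s,a,b<K$, set
\begin{gather*}
h(s):=\int_s^K\phi,\qquad u(s):=\int_0^s\frac1h,\qquad g(s):=\frac{\phi(s)e^{-\phi(s)u(s)}}{h(s)},\\
D(a,b):=\int_a^b\frac{\phi(a)-\phi(r)}{h(r)}\dd r,\qquad \nu(\mathrm ds):=\frac{-\mathrm d\phi(s)}{h(s)}.
\end{gather*}
The sets $I_k:=\{s\in[0,K):\phi(s)\in\Lambda_k\}$, $k\ge0$, are consecutive intervals, possibly empty, closed on the left and open on the right.

We call $(K,\phi)$ a \emph{profile} of a finite measure $\pi$ on $(0,1]$ if $\phi$ maps the measure $\mathrm ds/g(s)$ on $[0,K)$ to $\pi$.
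In that case, for $N>0$, a change of variables shows that $(NK,\phi(\cdot/N))$ is a profile of $N^2\pi$, with $D$ replaced by $D(\cdot/N,\cdot/N)$.
We refer to this as \emph{scaling}.

\begin{lemma}\label{lem:profile}
\begin{enumerate}[label=(\roman*)]
\item The map $u$ is a $\cC^1$ diffeomorphism from $[0,K)$ to $[0,\infty)$, and for $a,b\in[0,K)$,
\begin{equation}\label{eq:density}
\phi(a)e^{-\phi(a)u(b)}u'(b)=g(a)e^{-D(a,b)}.
\end{equation}
Thus $g(a)e^{-D(a,\cdot)}$ is the density of $u^{-1}(E)$ when $E\sim\Exp(\phi(a))$.
\item We have $0\le D(a,b)\le|a-b|\,|\phi(a)-\phi(b)|/h(\max(a,b))$.
Moreover, $D(a,b)$ does not decrease when either argument is moved away from the other.
\item We have $g\ge1/K$ on $[0,K)$, and $\int_{I_k}g\le e$.
If $(K,\phi)$ is a profile of $\pi$, then $K^2\ge\pi((0,1])$ and $|I_k|\le\sqrt{e\,\pi(\Lambda_k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h$ is continuous and $0<h(s)\le K-s$, which gives the claim on $u$.
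Since $\int_a^b\phi/h=\log(h(a)/h(b))$, we have
\[
D(a,b)=\phi(a)\big(u(b)-u(a)\big)-\log\frac{h(a)}{h(b)},
\]
and this is \eqref{eq:density}.
Item (ii) follows from the definition of $D$, because $\phi$ and $h$ are non-increasing.
By (i) and (ii), $1/g(a)=\int_0^Ke^{-D(a,b)}\dd b\le K$.
Next,
\[
\int_{I_k}g=\int_{I_k}\phi\,e^{-\phi u}u'\le\int_0^\infty e^{-k}\exp(-e^{-k-1}v)\dd v=e.
\]
The last two claims follow from $\pi((0,1])=\int_0^K1/g$ and from $|I_k|^2\le\int_{I_k}g\cdot\int_{I_k}1/g$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $(K_n,\phi_n)$ be profiles of probability measures $\pi_n$ that converge weakly to a probability measure $\pi$ on $(0,1]$.
Assume that $\lim_{j\to\infty}\limsup_n\sum_{k\ge j}\sqrt{\pi_n(\Lambda_k)}=0$.
Then there is a profile $(K,\phi)$ of $\pi$ such that, along a subsequence, $K_n\to K$ and $\phi_n\to\phi$ at the continuity points of $\phi$ in $(-\infty,K)$.
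\end{lemma}

\begin{proof}
By Lemma~\ref{lem:profile}(iii), $K_n\ge1$ and $(K_n)$ is bounded.
Helly's theorem gives a subsequential limit $(K,\phi)$.
If $s<K$, choose $j$ with $\limsup_n\sum_{k\ge j}\sqrt{e\,\pi_n(\Lambda_k)}<K-s$.
The same lemma then shows that $\phi_n(s)>e^{-j}$ for large $n$.
Hence $\phi>0$ on $[0,K)$.
It follows that $h_n\to h$ and $u_n\to u$ locally uniformly on $(-\infty,K)$, so $1/g_n\to1/g$ almost everywhere on $[0,K)$.
As $1/g_n\le K_n$, dominated convergence gives $\int\psi\dd\pi=\int_0^K\psi(\phi)/g$ for all bounded continuous $\psi$.
\end{proof}

\subsection{The discrete and the continuous problems}

\begin{lemma}\label{lem:discrete}
Let $1\ge\theta_1\ge\dots\ge\theta_n>0$.
At a maximizer of \eqref{eq:Ktheta}, all the numbers $g_i:=\sqrt{P_i}$ lie in $(0,1]$.
Put $s_i:=g_1+\dots+g_i$, and $\phi:=\theta_i$ on $[s_{i-1},s_i)$.
Then $(K(\bth),\phi)$ is a profile of $\sum_i\delta_{\theta_i}$, and $g=g_i$ on $[s_{i-1},s_i)$.
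\end{lemma}

\begin{proof}
A maximizer exists because $[0,\infty]$ is compact.
If some $P_i$ vanishes, then there is $j$ such that exactly one of $P_j,P_{j+1}$ vanishes.
If $u_j<\infty$, moving $u_j$ by $\eps$ into the non-degenerate interval gains at least $c\sqrt\eps$ and loses $\cO(\eps)$.
If $u_j=\infty$, replacing it by a large $M$ gains $e^{-\theta_{j+1}M/2}$ and loses $\cO(e^{-\theta_jM})$.
Both cases contradict maximality.

Hence $u_0<u_1<\dots<u_n$.
Let $H(v):=\theta_ie^{-\theta_iv}/g_i$ for $v\in[u_{i-1},u_i)$.
The derivatives of \eqref{eq:Ktheta} in $u_1,\dots,u_{n-1}$ vanish, which says exactly that $H$ is continuous.
Let $\tilde u$ be the inverse of $v\mapsto\int_0^vH$.
Since $\int_{u_{i-1}}^{u_i}H=g_i$, we have $\tilde u(s_i)=u_i$.
The continuous function $H\circ\tilde u=1/\tilde u'$ has derivative $-\theta_i$ on $(s_{i-1},s_i)$, and it tends to $0$ at $s_n=K(\bth)$.
Therefore $H\circ\tilde u=h$ and $\tilde u=u$.
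This gives $g=g_i$ on $[s_{i-1},s_i)$, so that this interval has mass $1$ under $\mathrm ds/g$.
\end{proof}

\begin{lemma}\label{lem:canonical}
Let $f$ be a weight function with $\sum_kp_k^\alpha<\infty$ for some $\alpha\in(0,1/2]$.
Then its canonical weights satisfy
\[
\kappa=o(n^\alpha),\qquad
K(\bth^{(n)}(f))=K(f)\sqrt n+o(n^\alpha),\qquad
\lim_{j\to\infty}\limsup_{n\to\infty}\sum_{k\ge j}(m_k/n)^\alpha=0.
\]
\end{lemma}

\begin{proof}
Let $\varrho_n:=\sum_k\sqrt{\min(np_k,2)}$.
Since $\sqrt{\min(x,2)}\le2x^\alpha$, dominated convergence gives $\varrho_n=o(n^\alpha)$.

Call the cell $C_i:=[\frac{i-1}n,\frac in)$ \emph{good} if $i<n$ and $\theta_i,\theta_{i+1}$ lie in the same level, and \emph{bad} otherwise.
There are exactly $\kappa$ bad cells.
Among the cells that meet the interval $\{f\in\Lambda_k\}$, only the first and the last can be bad.
So bad cells cover a part of this interval of measure at most $\min(p_k,2/n)$.
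Summing over $k$ yields $\kappa\le\sqrt2\varrho_n$, which is the first claim.
The third follows, because $m_k\le np_k+1$ implies $m_k^\alpha\le(np_k)^\alpha+\mathbf 1_{m_k>0}$.

For a good cell, put $\lambda_i:=\log(\theta_i/\theta_{i+1})\in[0,1]$.
These numbers sum to at most $\kappa$.
Given a curve $v$, take $u_i:=v(\frac{i-1}n)$ for $1\le i<n$ in \eqref{eq:Ktheta}.
On a good cell we have $fe^{-fv}\le e^{\lambda_i}\theta_{i+1}e^{-\theta_{i+1}v}$, so by Cauchy--Schwarz,
\[
\sqrt n\int_{C_i}\sqrt{fv'e^{-fv}}\le\Big(\int_{C_i}fv'e^{-fv}\Big)^{1/2}\le e^{\lambda_i/2}\sqrt{P_{i+1}}\le\sqrt{P_{i+1}}+\lambda_i.
\]
As in Lemma~\ref{lem:profile}(iii), $\int_{\{f\in\Lambda_k\}}fv'e^{-fv}\le e$.
By Cauchy--Schwarz on each level, the bad cells contribute at most $\sqrt e\varrho_n$.
Thus $\sqrt nK(f)\le K(\bth^{(n)}(f))+\kappa+\sqrt e\varrho_n$.

Conversely, take a maximizer of \eqref{eq:Ktheta}.
Let $v$ go from $u_{i-1}$ to $u_i$ on $C_i$, in such a way that $\theta_ie^{-\theta_iv}v'=nP_i$.
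On a good cell $fe^{-fv}\ge e^{-\lambda_i}\theta_ie^{-\theta_iv}$, so this cell contributes at least $\sqrt{P_i}-\lambda_i$ to $\sqrt n\cA_f(v)$.
Since $\sqrt{P_i}\le1$ for the bad cells, $\sqrt nK(f)\ge K(\bth^{(n)}(f))-2\kappa$.
\end{proof}

Let $\pi_f$ denote the law of $f(U)$.
Since $f$ is continuous almost everywhere, $\pi_f$ is the weak limit of the empirical measures of the canonical weights.

\begin{proposition}\label{prop:unique}
Let $f$ be a weight function with $\sum_k\sqrt{p_k}<\infty$.
Then \eqref{eq:Kf} has a unique maximizer $v_f$, which is $\cC^1$ if $f$ is continuous.
The measure $\pi_f$ has a unique profile, namely $(K(f),\phi_f)$.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:compact}, \ref{lem:discrete} and~\ref{lem:canonical}, together with scaling, show that $\pi_f$ has a profile.
Let $(K,\phi)$ be any such profile, and let $s:[0,1)\to[0,K)$ be the inverse of $a\mapsto\int_0^a1/g$.
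The function $g$ is locally bounded above and below, so $s$ is locally bi-Lipschitz and $s'=g\circ s$ almost everywhere.
The functions $\phi\circ s$ and $f$ are non-increasing and have the same distribution, so they agree almost everywhere.

Given a curve $v$, put $b:=u^{-1}\circ v$.
By \eqref{eq:density}, $fv'e^{-fv}=s'b'e^{-D(s,b)}$ almost everywhere.
Hence
\[
\cA_f(v)\le\int_0^1\sqrt{s'b'}\le\frac12\int_0^1(s'+b')\le K,
\]
with equality if $b=s$.
Conversely, equality forces $b'=s'$ almost everywhere.
Then $b-s$ is non-decreasing, it is non-negative at $0$, and its limit at $1$ is non-positive; so $b=s$.
Therefore $K=K(f)$, and $v_f=u\circ s$ is the only maximizer.

The same identity shows that $s=s_f$, and thus $\phi=\phi_f$.
If $f$ is continuous, then so are $\phi$ and $g$ on $[0,K)$, and hence $s$ and $v_f$ are $\cC^1$.
\end{proof}

\subsection{Bounds and examples}

\begin{lemma}\label{lem:bounds}
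For non-increasing weights, $K(\bth)\asymp\sum_k\sqrt{m_k}$, and
\[
\frac1{\sqrt e}\sum_{i=2}^n\sqrt{1-\theta_i/\theta_{i-1}}\le K(\bth)\le\sqrt{n\big(1+e^{-1}\log(\theta_1/\theta_n)\big)}.
\]
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:profile}(iii) and~\ref{lem:discrete} give $K(\bth)\le\sum_k\sqrt{e\,m_k}$.
Sharing the interval $[e^k,e^{k+1}]$ equally among the indices of level $k$ gives $P_i\ge c/m_k$ for these indices, hence the matching lower bound.
The choice $u_i=1/\theta_i$ for $1\le i<n$ gives $P_i\ge e^{-1}(1-\theta_i/\theta_{i-1})$ for $i\ge2$.
Finally, $\sum_iP_i\le\int_0^\infty\max_{\theta\in[\theta_n,\theta_1]}\theta e^{-\theta v}\dd v=1+e^{-1}\log(\theta_1/\theta_n)$, and we conclude by Cauchy--Schwarz.
\end{proof}

\begin{example}\label{ex:constants}
Let $\theta_i=q_n^i$ with $q_n\to1$ and $n(1-q_n)\to\infty$.
Both bounds of Lemma~\ref{lem:bounds} are asymptotic to $n\sqrt{(1-q_n)/e}$, while $\kappa=\cO(n(1-q_n))$.
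So Theorem~\ref{th:sharp} gives $\LIS(\tau_n)\sim\frac2{\sqrt e}n\sqrt{1-q_n}$.
For Mallows permutations, the corresponding constant is $1$ \cite{BP}.

Now let $\theta_i=e^{-n/j}$ with $j=n-i+1$, so that $\kappa=\cO(\sqrt n)$.
The lower bound of Lemma~\ref{lem:bounds} is asymptotic to $\frac12\sqrt{n/e}\log n$.
In the other direction, \eqref{eq:Ktheta} is subadditive over groups of consecutive indices, and the indices $j\le\sqrt n$ contribute at most $\sqrt n$.
Apply the upper bound to groups $J\le j<(1+\eps)J$ covering the remaining indices.
This gives $K(\bth)\le\big(\frac{\eps}{2\log(1+\eps)}+o(1)\big)\sqrt{n/e}\log n$ for every $\eps>0$.
Hence $\LIS(\tau_n)\sim\sqrt{n/e}\log n$.
\end{example}

\begin{example}
We compute $K(f)$ for $f(t)=e^{-\beta t}$, $\beta>0$, for which \cite{BD} gives lower bounds.
View $g,h,u$ as functions of $t$ through $s_f$, so that $h'=-fg$ and $u'=g/h$.
With $y:=fu$ and $G:=\beta uh$, we find
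\[
g'=\beta g(y-1)=-G',\qquad y'=ge^y(g-G),\qquad gG=\beta ye^{-y}.
\]
So $g+G$ is a constant $c$.
Setting $a:=4\beta/c^2$, we get $(g-G)^2=c^2(1-aye^{-y})$.
As $y$ runs from $0$ to $\infty$, this forces $a\le e$.
If $a=e$, the pair $(g,y)$ would reach the equilibrium $(c/2,1)$ of a smooth autonomous system in finite time, which is impossible.
Thus $a<e$, and $g-G=cw(y)$ with $w(y):=\sqrt{1-aye^{-y}}$.
Using $y$ as the variable in $1=\int\mathrm dt$ and $K(f)=\int g\dd t$ yields
\[
\beta=\frac a2\int_0^\infty\frac{e^{-y}\dd y}{w(y)(1+w(y))},
\qquad
K(f)=\sqrt{\frac a{4\beta}}\int_0^\infty\frac{e^{-y}\dd y}{w(y)}.
\]
The first equation determines $a\in(0,e)$, since its right-hand side increases with $a$.
\end{example}

\section{The first order of the LIS}\label{sec:first}

\subsection{Coupling with a homogeneous Poisson process}\label{sec:coupling}

Let $\cP$ be a Poisson process of intensity $1$ on $\bR^2$ whose points carry independent $\Exp(1)$ marks $\xi$.
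We realize each of the two models as a subset $\cQ$ of $\cP$.

\paragraph{The Poissonized sample.}
Let $f$ be as in Proposition~\ref{prop:unique}, let $\lambda\ge1$, and let $(K,\phi)$ be the profile of $\lambda\pi_f$, so that $K=K(f)\sqrt\lambda$.
Take a Poisson($\lambda$) number of copies of $(U,E/f(U))$.
Apply the map $(t,v)\mapsto(\sqrt\lambda s_f(t),u^{-1}(v))$, which preserves chains.
By \eqref{eq:density}, the result is a Poisson process of intensity $e^{-D}$ on $[0,K)^2$.
We may therefore represent it as
\[
\cQ:=\{(a,b)\in\cP\cap[0,K)^2:\xi>D(a,b)\}.
\]
For this model we set $\hat a:=a$ and $\Delta:=0$.

\paragraph{The Luce permutation.}
Take the profile of Lemma~\ref{lem:discrete}, and scan $\cP$ from left to right.
Let $S_0:=0$, and for $1\le i\le n$ let $(S_i,Y_i)$ be the leftmost point $(a,b)$ of $\cP\cap\big((S_{i-1},\infty)\times[0,K)\big)$ with $\xi>D(s_{i-1},b)$.
By the strong Markov property, the pairs $(S_i-S_{i-1},Y_i)$ are independent.
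By Lemma~\ref{lem:profile}(i), $S_i-S_{i-1}$ is exponential with mean $g_i$, and $u(Y_i)\sim\Exp(\theta_i)$.
So $\cQ:=\{(S_i,Y_i):1\le i\le n\}$ induces a $\Luce(\bth)$ permutation.

Put $\hat a:=s_{i-1}$ for $a\in(S_{i-1},S_i]$, and $\Delta:=1+\max_i|S_i-s_i|$.
Since $g_i\le1$, we have
\begin{equation}\label{eq:Q}
\cQ=\big\{(a,b)\in\cP\cap\big((0,S_n]\times[0,K)\big):\xi>D(\hat a,b)\big\},
\qquad|\hat a-a|\le\Delta,\qquad|S_n-K|\le\Delta.
\end{equation}
By Lemma~\ref{lem:profile}(iii), the sum of $g_i^2$ over the indices of one level is at most $e$.
Lemma~\ref{lem:doob} therefore gives
\begin{equation}\label{eq:Delta}
\bP(\Delta>x\sqrt\kappa)\le Ce^{-cx}\qquad\text{for all }x\ge0.
\end{equation}

\subsection{A lower bound along the diagonal}

In either model, for an interval $I\subseteq[0,K)$, let
\[
L_I:=\LIS\big(\{(a,b)\in\cQ:\hat a\in I,\ b\in I\}\big).
\]
Since $a\mapsto\hat a$ is non-decreasing, $L_I$ is superadditive over disjoint intervals.

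\begin{lemma}\label{lem:local}
Let $I=[s,s+\ell)$, and assume that $[s,s+2\ell)\subseteq I_k$ for some $k$.
Then $\|(2\ell-L_I)_+\|_p\le C_p\ell^{1/3}$.
\end{lemma}

\begin{proof}
Since $(2\ell-L_I)_+\le2\ell$, we may assume that $\ell\ge8$.
Set $\delta:=\ell^{1/3}$.

In the Luce model, $L_I$ depends only on the $Y_i$ with $s_{i-1}\in I$.
We may generate these variables by a scan that starts at abscissa $s$.
The first such $s_{i-1}$ is within distance $1$ of $s$, the last such index has $s_i\ge s+\ell$, and the corresponding $g_i^2$ sum to at most $e$.
By Lemma~\ref{lem:doob}, the following holds outside an event of probability $Ce^{-c\delta}$:
\begin{equation}\label{eq:event}
\text{every $a\in(s,s+\ell-\delta]$ is scanned, with $\hat a\in I$ and $|\hat a-a|\le\delta$.}
\end{equation}
The exceptional event contributes at most $C_p$ to the norm.
In the Poissonized model $\hat a=a$, and there is no exceptional event.

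Let $\Gamma$ be a longest chain of $\cP$ in $(s,s+\ell-\delta]^2$, chosen without looking at the marks.
Let $w:=\delta+\max_{(a,b)\in\Gamma}|a-b|$, with $\max\emptyset=0$.
By Theorem~\ref{th:LPP},
\begin{equation}\label{eq:Gamma}
\|\#\Gamma-2\ell\|_p\le C_p\ell^{1/3},\qquad\|w\|_p\le C_p\ell^{2/3}.
\end{equation}
Let $\eta$ be the restriction of $-e^k\mathrm d\phi$ to $(s,s+\ell)$, a measure of mass at most $1$.
Our assumption gives $h\ge\ell e^{-k-1}$ on $I$.
Under \eqref{eq:event}, Lemma~\ref{lem:profile}(ii) thus shows that each $(a,b)\in\Gamma$ satisfies
\[
D(\hat a,b)\le d(b):=\frac{ew}\ell\,\eta([b-w,b+w]).
\]
Hence $L_I\ge\#\Gamma-R$, where $R$ is the number of points of $\Gamma$ with $\xi\le d(b)$.

Given the positions of the points, $R$ is a sum of independent Bernoulli variables, with mean at most $\Sigma:=\sum_{(a,b)\in\Gamma}d(b)$.
So $\|R\|_p\le C_p(1+\|\Sigma\|_p)$.
The points of $\Gamma$ with $|b-r|\le w$ form a chain in $[r-2w,r+2w]^2$.
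Therefore
\[
\Sigma\le\frac{2ew^2}\ell\int Z_r\,\eta(\mathrm dr),
\qquad\text{where }Z_r:=\sup_{z\ge1}\frac1z\LIS\big(\cP\cap[r-z,r+z]^2\big).
\]
The law of $Z_r$ does not depend on $r$.
It has moments of all orders by Theorem~\ref{th:LPP}, since
\[
Z_0\le8+2\sum_{j\ge0}2^{-j}\big|\LIS(\cP\cap[-2^j,2^j]^2)-2^{j+2}\big|.
\]
The inequalities of Minkowski and Cauchy--Schwarz now give $\|\Sigma\|_p\le2e\ell^{-1}\|w\|_{4p}^2\|Z_0\|_{2p}\le C_p\ell^{1/3}$.
Together with \eqref{eq:Gamma}, this proves the lemma.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $I=[s,K)$ with $0\le s<K$.
In either model,
\[
\big\|(2|I|-L_I)_+\big\|_p\le C_p\sum_k\min\big(|I\cap I_k|,\,|I\cap I_k|^{1/3}\big).
\]
\end{proposition}

\begin{proof}
By superadditivity it suffices to treat each $I\cap I_k=[t-x,t)$ separately.
The bound $2x$ is trivial.
For the bound $C_px^{1/3}$, apply Lemma~\ref{lem:local} to the intervals $[t-2^{1-j}x,t-2^{-j}x)$, $j\ge1$, and sum the geometric series.
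\end{proof}

\subsection{Proofs of Theorems~\ref{th:sharp} and~\ref{th:LLN}}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Write $K=K(\bth)$ and $\Psi:=\sum_km_k^{1/6}\ge\kappa\ge1$.
By Lemma~\ref{lem:profile}(iii), $K^{1/3}\le\sum_k|I_k|^{1/3}\le C\Psi$.

\medskip\noindent\textbf{Lower bound.}
Proposition~\ref{prop:lower} with $s=0$ gives $\|(2K-\LIS(\cQ))_+\|_p\le C_p\Psi$.

\medskip\noindent\textbf{Upper bound.}
By \eqref{eq:Q}, $\cQ\subseteq\cP\cap[0,K+\Delta]^2$.
Hence
\[
(\LIS(\cQ)-2K)_+\le\sum_{j\ge1}\mathbf 1_{\Delta>(j-1)\Psi}\,\big|\LIS(\cP\cap[0,K+j\Psi]^2)-2K\big|.
\]
In the $j$-th term, the first factor has $L^{2p}$ norm at most $Ce^{-cj/p}$ by \eqref{eq:Delta}.
By Theorem~\ref{th:LPP}, the second has $L^{2p}$ norm at most $2j\Psi+C_p(K+j\Psi)^{1/3}\le C_pj\Psi$.
Cauchy--Schwarz and summation over $j$ conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:LLN}]
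The claims on the maximizer are in Proposition~\ref{prop:unique}.
The claim on $\tau_n$ follows from Theorem~\ref{th:sharp}, \eqref{eq:holder} and Lemma~\ref{lem:canonical} with $\alpha=1/2$.

Let $L(\lambda)$ be the LIS of the Poissonized sample.
The inclusion $\cQ\subseteq\cP\cap[0,K)^2$ and Proposition~\ref{prop:lower} give
\begin{equation}\label{eq:Poissonbound}
\big\|L(\lambda)-2K(f)\sqrt\lambda\big\|_p\le C_pK(f)^{1/3}\lambda^{1/6}+C_p\sum_k\min\big((\lambda p_k)^{1/2},(\lambda p_k)^{1/6}\big).
\end{equation}
This is $o(\sqrt\lambda)$ by dominated convergence.
Now build all samples from the same sequence of points.
By Chernoff's bound,
\begin{equation}\label{eq:depoisson}
L(n-n^{3/5})\le\LIS(\sigma_{n,\mu_f})\le L(n+n^{3/5})
\end{equation}
outside an event of probability $\cO(\exp(-cn^{1/5}))$.
That event does not affect moments, because $\LIS(\sigma_{n,\mu_f})\le n$.
The claim on $\sigma_{n,\mu_f}$ follows.
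\end{proof}

\section{The fluctuations of the LIS}\label{sec:fluct}

\subsection{Statement and setting}\label{sec:setting}

We prove the following version of Theorem~\ref{th:fluct}, which does not require canonical weights.

\begin{theorem}\label{th:general}
Let $f$ be a weight function with $\sum_kp_k^{1/6}<\infty$.
Then $\chi_f$ is almost surely finite, and the following limits hold in law and with all moments.
\begin{enumerate}[label=(\roman*)]
\item Let $\bth^{(n)}$ be non-increasing weights in $(0,1]$ whose empirical measures converge weakly to $\pi_f$, and such that $\lim_{j\to\infty}\limsup_n\sum_{k\ge j}(m_k/n)^{1/6}=0$.
If $\tau_n\sim\Luce(\bth^{(n)})$, then $n^{-1/6}\big(\LIS(\tau_n)-2K(\bth^{(n)})\big)\to\chi_f$.
\item For the Poissonized sample, $\lambda^{-1/6}\big(L(\lambda)-2K(f)\sqrt\lambda\big)\to\chi_f$ as $\lambda\to\infty$.
\end{enumerate}
\end{theorem}

We treat both cases together.
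Let $N:=\sqrt n$ in case (i), and $N:=\sqrt\lambda$ in case (ii), where $\lambda\to\infty$ along an arbitrary sequence.
Let $\pi_N$ be the empirical measure of the weights in case (i), and $\pi_N:=\pi_f$ in case (ii).

From now on, we divide all the coordinates of Section~\ref{sec:coupling} by $N$.
We obtain a marked Poisson process $\cP_N$ of intensity $N^2$, a profile $(K_N,\phi_N)$ of $\pi_N$, and a subset $\cQ_N\subseteq\cP_N$ cut out by the rule $\xi>D_N(\hat a,b)$.
The variable to study is
\[
X_N:=N^{-1/3}\big(\LIS(\cQ_N)-2NK_N\big).
\]
It is bounded in every $L^p$, by Theorem~\ref{th:sharp} and \eqref{eq:Poissonbound}.

The symbols $K,\phi,h,\nu$ now refer to the profile of $\pi_f$.
The measure $\nu$ is carried by $[0,K)$, is finite on compact subsets of this interval, and equals $\nu_f$ on $(0,K)$.
By Lemma~\ref{lem:compact} and the uniqueness in Proposition~\ref{prop:unique}, we have $K_N\to K$, and $\phi_N\to\phi$ at continuity points.
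In case (i), $\kappa\le\sum_km_k^{1/6}=\cO(N^{1/3})$.
So by \eqref{eq:Delta}, the rescaled error $\Delta_N:=\Delta/N$ satisfies
\begin{equation}\label{eq:DeltaN}
\bP(\Delta_N\le N^{-3/4})\longrightarrow1.
\end{equation}

To a pair $(x,s)$ we associate the point $(a,b)=(s,s+2N^{-1/3}x)$.
If $s\le t$ and $(y,t)$ is associated with $(a',b')$, we set
\begin{equation}\label{eq:LN}
\cL_N(x,s;y,t):=N^{-1/3}\Big(\LIS\big(\cP_N\cap((a,a']\times(b,b'])\big)-N(a'-a)-N(b'-b)\Big)
\end{equation}
when $b\le b'$, and $\cL_N(x,s;y,t):=-\infty$ otherwise.
This function satisfies the reverse triangle inequality.
It converges to the directed landscape by Theorem~\ref{th:DV}.

\subsection{A rigidity property and sparse thinnings}

\begin{lemma}\label{lem:rigid}
Let $\cL$ and $\cM$ be two directed landscapes on the same probability space.
Assume that the pairs $\big(\cL(\cdot,t_{j-1};\cdot,t_j),\cM(\cdot,t_{j-1};\cdot,t_j)\big)$, $1\le j\le m$, are independent whenever $t_0<\dots<t_m$.
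Assume also that there is a deterministic finite measure $\mu$ such that, almost surely, $\cM(x,s;y,t)\le\cL(x,s;y,t)+\mu([s,t])$ on $\Rup$.
Then $\cM=\cL$ almost surely.
\end{lemma}

\begin{proof}
Fix $z=(x,s;y,t)\in\Rup$ and $R>\max(|x|,|y|)$.
Cut $[s,t]$ into $m$ equal slabs $[t_{j-1},t_j]$, and let $\cL_j,\cM_j$ be the restrictions of $\cL,\cM$ to the times $(t_{j-1},t_j)$.
With $x_0=x$ and $x_m=y$, set
\[
H_j:=\max_{x_1,\dots,x_{m-1}\in[-R,R]}\Big\{\sum_{i\le j}\cM_i(x_{i-1},x_i)+\sum_{i>j}\cL_i(x_{i-1},x_i)\Big\},\qquad0\le j\le m.
\]
Let $\delta_j:=H_j-H_{j-1}$ and $F:=H_m-H_0=\sum_j\delta_j$.
Let $\mathcal F_j$ be generated by the pairs $(\cL_i,\cM_i)$ with $i\ne j$.
The functions $\cL_j$ and $\cM_j$ have the same law and are independent of $\mathcal F_j$, so $\bE[\delta_j\mid\mathcal F_j]=0$.
Since $\delta_j\le\mu([t_{j-1},t_j])$, we get
\[
\sum_j\bE|\delta_j|=2\sum_j\bE[(\delta_j)_+]\le4\mu(\bR).
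\]

Define $F_j$ like $F$, but with both $\cL_j$ and $\cM_j$ replaced by the parabola $(x',y')\mapsto-(x'-y')^2/(t_j-t_{j-1})$.
Then $F_j$ is $\mathcal F_j$-measurable.
Let $W_j$ be the sum of the uniform distances, on $[-R,R]^2$, from $\cL_j$ and from $\cM_j$ to this parabola.
We have $|F-F_j|\le W_j$ and $|\delta_j|\le W_j$.
By \eqref{eq:shape}, $\bE[W_j^8]\le Cm^{-2}$, where $C$ depends only on $z$ and $R$.
For any $\eps>0$, splitting according to whether $W_j\le\eps$ gives
\[
\bE[F^2]=\sum_j\bE[(F-F_j)\delta_j]\le\eps\sum_j\bE|\delta_j|+\eps^{-6}\sum_j\bE[W_j^8]\le4\eps\mu(\bR)+\frac C{\eps^6m}.
\]
So $F\to0$ in $L^2$ as $m\to\infty$.

On the event that both landscapes have a geodesic from $(x,s)$ to $(y,t)$ that stays in $[-R,R]$, we have $F=\cM(z)-\cL(z)$ for every $m$.
Letting $R\to\infty$ gives $\cM(z)=\cL(z)$ almost surely, and we conclude by continuity.
\end{proof}

We say that deterministic measurable functions $d_N:\bR\to[0,\infty)$ form a \emph{sparse sequence with limit $\mu$} if they vanish outside a common compact set, if $\sup d_N\to0$, and if the measures $\mu_N(\mathrm da):=N^{2/3}d_N(a)\dd a$ converge weakly to the finite measure $\mu$.
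For such a sequence, let
\[
\cP_N^d:=\{(a,b)\in\cP_N:\xi>d_N(a)\},\qquad
\cM_N^d(x,s;y,t):=\cL_N^d(x,s;y,t)+\mu_N([s,t]),
\]
where $\cL_N^d$ is given by \eqref{eq:LN} with $\cP_N^d$ in place of $\cP_N$.
The function $\cM_N^d$ also satisfies the reverse triangle inequality.

\begin{proposition}\label{prop:thin}
For every sparse sequence, $\cM_N^d-\cL_N\to0$ in probability, uniformly on compact subsets of $\Rup$.
\end{proposition}

\begin{proof}
Let $\Phi_N(a):=\int_0^ae^{-d_N}=a+\cO(N^{-2/3})$.
The map $(a,b)\mapsto(\Phi_N(a),b)$ preserves chains, and it sends $\cP_N^d$ to a Poisson process of intensity $N^2$.
In the coordinates $(x,s)$, it moves points by $\cO(N^{-1/3})$.
It shortens the interval $(s,t]$ by $\int_s^t(1-e^{-d_N})=N^{-2/3}\big(\mu_N([s,t])+o(1)\big)$.
Hence, uniformly on compact sets,
\[
\cM_N^d(z)=\tilde\cL_N\big(z+\cO(N^{-1/3})\big)+o(1),
\]
where $\tilde\cL_N$ has the law of $\cL_N$.

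By Theorem~\ref{th:DV}, on an extended probability space, each of $\cL_N$ and $\cM_N^d$ is therefore within $o(1)$ in probability of some directed landscape, uniformly on compact sets.
So every subsequence has a further subsequence along which $(\cL_N,\cM_N^d)$ converges in law to a pair $(\cL,\cM)$ of directed landscapes.
The restrictions of $\cL_N$ and $\cM_N^d$ to the times $(s,t)$ depend only on the marked points with $a\in(s,t]$.
Thus $(\cL,\cM)$ has the independence property of Lemma~\ref{lem:rigid}.
Finally, $\cL_N^d\le\cL_N$ and $\limsup_N\mu_N([s,t])\le\mu([s,t])$ give the other hypothesis of that lemma.
Hence $\cM=\cL$.
\end{proof}

The rule that defines $\cQ_N$ is random and depends on both coordinates.
In a thin band parallel to the diagonal, however, it lies between two sparse sequences.

\begin{lemma}\label{lem:sandwich}
Let $T'\in(0,K)$ be such that $\nu(\{T'\})=0$, and let $J=[x_1,x_2]$ with $x_1x_2\ne0$.
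There are sparse sequences $d_N^{J,\pm}$, with limits $c_J^\pm\,\nu|_{[0,T']}$, such that for large $N$,
\[
d_N^{J,-}(a)\le D_N(a',b)\le d_N^{J,+}(a)
\]
whenever $a\in[0,T']$, $|a'-a|\le N^{-3/4}$ and $b-a\in2N^{-1/3}J$.
The constants satisfy $|c_J^\pm-2x^2|\le4|J|\max(|x_1|,|x_2|)$ for all $x\in J$.
\end{lemma}

\begin{proof}
For $x\ne0$ and large $N$, let
\[
d_N^{x,\pm}(a):=D_N\big(a\mp\mathrm{sgn}(x)N^{-3/4},\,a+2N^{-1/3}x\big)\,\mathbf 1_{[-1,T']}(a).
\]
We claim that this is a sparse sequence with limit $2x^2\nu|_{[0,T']}$.
Up to a translation by $N^{-3/4}$, it is of the form $D_N(a,a+\eps)$ with $\eps\sim2N^{-1/3}x$.
Near $[-1,T']$, the functions $h_N$ converge uniformly to the positive continuous function $h$.
So, uniformly in $a$,
\[
D_N(a,a+\eps)=\frac{1+o(1)}{h(a)}\int_0^\eps\big(\phi_N(a)-\phi_N(a+w)\big)\dd w=\cO(N^{-1/3}).
\]
If $s<t<K$ are continuity points of $\phi$, then uniformly in $|w|\le|\eps|$,
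\[
\int_s^t\big(\phi_N(a)-\phi_N(a+w)\big)\dd a=\int_s^{s+w}\phi_N-\int_t^{t+w}\phi_N=w\big(\phi(s)-\phi(t)+o(1)\big).
\]
Since $N^{2/3}\int_0^\eps w\dd w\to2x^2$, the claim follows.

We now use the monotonicity in Lemma~\ref{lem:profile}(ii).
If $0\notin J$, let $x$ and $x'$ be the endpoints of $J$ nearest to $0$ and farthest from $0$, and take $d_N^{J,-}:=d_N^{x,-}$ and $d_N^{J,+}:=d_N^{x',+}$.
If $0\in J$, take $d_N^{J,-}:=0$ and $d_N^{J,+}:=d_N^{x_1,+}+d_N^{x_2,+}$.
The constants $(c_J^-,c_J^+)$ equal $(2x^2,2x'^2)$ in the first case and $(0,2x_1^2+2x_2^2)$ in the second, and they satisfy the stated bound.
\end{proof}

\subsection{Two lemmas on paths in the landscape}

We extend $\cL$ to equal times by letting $\cL(x,s;y,s)$ be $0$ if $x=y$, and $-\infty$ otherwise.
In the rest of this section, constants may depend on the realization of $\cL$.

\begin{lemma}\label{lem:paths}
The following statements hold almost surely.
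\begin{enumerate}[label=(\roman*)]
\item Let $\cM_N$ be functions that satisfy the reverse triangle inequality and converge to $\cL$ uniformly on compact subsets of $\Rup$.
If $z_N=(x_N,s_N;y_N,t_N)\to z$ with $s_N\le t_N$, then $\limsup_N\cM_N(z_N)\le\cL(z)$.
\item For each $R$ there is $C$ with the following property.
Let $|x|,|y|\le R$, let $0\le s\le r\le t\le K$ with $s<t$, and let $M\ge0$.
If
\[
\cL(x,s;w,r)+\cL(w,r;y,t)\ge\cL(x,s;y,t)-M,
\]
then $w$ is within distance $C\big((t-s)^{5/8}+\sqrt M\big)$ of the interval with endpoints $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), only the case $z=(x,s;y,s)$ needs an argument.
For $\eps>0$ and large $N$,
\[
\cM_N(z_N)\le\cM_N(x,s-\eps;y_N,t_N)-\cM_N(x,s-\eps;x_N,s_N).
\]
The right-hand side converges to $\cL(x,s-\eps;y,s)-\cL(x,s-\eps;x,s)$.
This is $0$ if $x=y$.
Otherwise it tends to $-\infty$ as $\eps\to0$, by \eqref{eq:shape}.

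In (ii), if $r\in\{s,t\}$ then $w\in\{x,y\}$.
Otherwise, let $\delta:=|w-x-(y-x)\frac{r-s}{t-s}|$.
Then
\[
\frac{(w-x)^2}{r-s}+\frac{(y-w)^2}{t-r}-\frac{(y-x)^2}{t-s}=\frac{\delta^2}{r-s}+\frac{\delta^2}{t-r}\ge\frac{\delta^2}{t-s}.
\]
So \eqref{eq:shape} gives $\delta^2\le M(t-s)+C(t-s)^{5/4}(1+\delta)$, and the claim follows.
\end{proof}

For $0<T\le K$ and a continuous path $\gamma$ on $[0,T]$ that vanishes at both ends, let
\[
\cE_T(\gamma):=\|\gamma\|_\cL-2\int_{(0,T)}\gamma^2\dd\nu,\qquad\text{and}\qquad\chi(T):=\sup_\gamma\cE_T(\gamma).
\]
Thus $\chi_f=\chi(K)$.
The measure $\nu$ may have infinite mass near $K$.
The next lemma says that little is lost by stopping the paths slightly before that time.

\begin{lemma}\label{lem:endpoint}
There are deterministic times $T_j<K$, with $T_j\to K$, such that $\liminf_j\chi(T_j)\ge\chi_f$ almost surely.
\end{lemma}

\begin{proof}
For $r\in(0,K)$, let $\ell=\ell(r)$ be the largest number in $(0,\frac{K-r}2]$ with $\ell\,\nu((r,r+\ell))\le1$, and let $T=T(r):=r+\ell$.
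By maximality,
\begin{equation}\label{eq:dichotomy}
\ell=\tfrac12(K-r)\qquad\text{or}\qquad\ell\,\nu((r,T])\ge1.
\end{equation}
It suffices to show that $\liminf_{r\to K}\chi(T(r))\ge\cE_K(\gamma)$ for every $\gamma$ with $\cE_K(\gamma)>-\infty$.
For such a path, both $\|\gamma\|_\cL$ and $\int\gamma^2\dd\nu$ are finite.

Take a partition that nearly attains $\|\gamma\|_\cL$, and move its last point from $K$ to $r$.
By continuity, this shows that $\limsup_{r\to K}\|\gamma|_{[0,r]}\|_\cL\le\|\gamma\|_\cL$.
Equivalently, $\liminf_{r\to K}\|\gamma|_{[r,K]}\|_\cL\ge0$.
On the other hand, \eqref{eq:shape} gives
\[
\|\gamma|_{[r,K]}\|_\cL\le-\omega(r)+C(K-r)^{1/4},\qquad\text{where }\omega(r):=\sup_{r<r'\le K}\frac{(\gamma(r')-\gamma(r))^2}{r'-r}.
\]
Hence $\omega(r)\to0$ and $\|\gamma|_{[0,r]}\|_\cL\to\|\gamma\|_\cL$ as $r\to K$.

Next we show that $\gamma(r)^2/\ell\to0$.
In the first case of \eqref{eq:dichotomy}, $\gamma(r)^2/\ell\le2\omega(r)$.
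In the second, we average the inequality $\gamma(r)^2\le2\gamma(r')^2+2\omega(r)\ell$ over $r'\in(r,T]$ with respect to $\nu$.
This gives $\gamma(r)^2/\ell\le2\int_{(r,K)}\gamma^2\dd\nu+2\omega(r)$, which also tends to $0$.

Now follow $\gamma$ up to time $r$, and then a geodesic from $(\gamma(r),r)$ to $(0,T)$.
By \eqref{eq:shape}, the length of this geodesic is at least $-\gamma(r)^2/\ell-C\ell^{1/4}$.
By Lemma~\ref{lem:paths}(ii) with $M=0$, the integral of its square against $\nu$ over $(r,T)$ is at most $(|\gamma(r)|+C\ell^{5/8})^2/\ell$.
Both bounds tend to $0$, so $\chi(T)\ge\cE_K(\gamma)-o(1)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:general} and~\ref{th:fluct}}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Couple the processes $\cP_N$ with $\cL$ as in Theorem~\ref{th:DV}, and add the marks independently.
We show that $X_N\to\chi_f$ in probability.
This is enough, since $(X_N)$ is bounded in every $L^p$.

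Fix a sequence of times $T'$ that increase to $K$ and are not atoms of $\nu$.
Consider the countably many sparse sequences given by Lemma~\ref{lem:sandwich} for these $T'$ and for intervals $J$ with non-zero rational endpoints.
By Proposition~\ref{prop:thin} and \eqref{eq:DeltaN}, any subsequence has a further subsequence along which, almost surely, $\Delta_N\le N^{-3/4}$ for large $N$ and all the corresponding functions $\cM_N^d$ converge to $\cL$ uniformly on compact sets.
We work along such a subsequence.
In Steps 1 to 3 the realization is fixed.

\medskip\noindent\textbf{1. Compactness of the longest chains.}
Suppose that $X:=\limsup_NX_N>-\infty$, and pass to a subsequence along which $X_N\to X$.
Let $K_N':=K_N+2N^{-3/4}$, so that $\cQ_N\subseteq(0,K_N')^2$.
Interpolate a longest chain of $\cQ_N$ linearly, from $(0,0)$ to $(K_N',K_N')$.
In the coordinates $(x,s)$ this gives a continuous path $\gamma_N$ on $[0,K_N']$, which we extend by $0$.
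We have $N^{2/3}(K_N'-K_N)\to0$.
So, uniformly over partitions $0=t_0\le\dots\le t_m=K_N'$,
\begin{equation}\label{eq:cut}
X_N\le\sum_{j=1}^m\cL_N\big(\gamma_N(t_{j-1}),t_{j-1};\gamma_N(t_j),t_j\big)+o(1).
\end{equation}
With $m=1$, this gives $X\le\cL(0,0;0,K)$.

Suppose that $\gamma_N$ takes a given value $w$ for infinitely many $N$.
Then \eqref{eq:cut} with $m=2$ and Lemma~\ref{lem:paths}(i) give $X\le\cL(0,0;w,r)+\cL(w,r;0,K)$ for some $r\in[0,K]$.
By Lemma~\ref{lem:paths}(ii), this is impossible for large $|w|$.
So the paths $\gamma_N$ are uniformly bounded.

If they were not equicontinuous, there would be, along a subsequence, times $s_N<t_N$ with a common limit such that $\gamma_N(s_N)$ and $\gamma_N(t_N)$ have different limits.
Then \eqref{eq:cut} with $m=3$ and Lemma~\ref{lem:paths}(i) would give $X=-\infty$.
So along a further subsequence, $\gamma_N$ converges uniformly to a continuous path $\gamma$ with $\gamma(0)=\gamma(K)=0$.

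\medskip\noindent\textbf{2. The upper bound.}
Fix one of the times $T'$, and $\eps\in(0,1)$.
Take a partition $0=t_0<\dots<t_m=K$ that contains $T'$ and whose interior points are not atoms of $\nu$.
Assume that it is so fine that each $\gamma([t_{j-1},t_j])$ lies in the interior of one of our intervals $J_j$, with $|J_j|\le\eps$.

Let $t_j\le T'$.
For large $N$, the points of the chain with $a\in(t_{j-1},t_j]$ satisfy $b-a\in2N^{-1/3}J_j$.
By Lemma~\ref{lem:sandwich}, they belong to $\cP_N^d$ for $d=d^{J_j,-}$.
So in \eqref{eq:cut}, taken with last point $K_N'$, we may replace $\cL_N$ by $\cL_N^d=\cM_N^d-\mu_N([t_{j-1},t_j])$ in the $j$-th term.
Letting $N\to\infty$, we get
\[
X\le\sum_{j=1}^m\cL\big(\gamma(t_{j-1}),t_{j-1};\gamma(t_j),t_j\big)-\sum_{j:\,t_j\le T'}c_{J_j}^-\,\nu((t_{j-1},t_j)).
\]
The second sum is at least $2\int_{(0,T')}\gamma^2\dd\nu-C\eps$, where $C$ depends only on $\gamma$ and $\nu([0,T'])$.
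The infimum of the first sum over the allowed partitions is $\|\gamma\|_\cL$, because this sum is continuous in the $t_j$ and does not increase under refinement.
Letting $\eps\to0$ and then $T'\to K$ gives $X\le\cE_K(\gamma)$.
We have shown that
\begin{equation}\label{eq:upper}
\limsup_NX_N\le\chi_f\quad\text{almost surely.}
\end{equation}
Since $(X_N)$ is tight, it follows that $\chi_f>-\infty$ almost surely.
Also, $\chi_f\le\cL(0,0;0,K)<\infty$.

\medskip\noindent\textbf{3. The lower bound away from the last indices.}
Let $T\in(0,K)$, and choose one of the times $T'>T$.
We claim that
\begin{equation}\label{eq:lowerT}
\liminf_NN^{-1/3}\Big(\LIS\big(\cQ_N\cap(0,T]^2\big)-2NT\Big)\ge\chi(T).
\end{equation}
Let $\gamma$ be a continuous path on $[0,T]$ that vanishes at both ends, and let $\eps\in(0,1)$.
Choose a partition $(t_j)$ of $[0,T]$ whose interior points are not atoms of $\nu$, and intervals $J_j$ with $|J_j|\le\eps$ that contain $\gamma([t_{j-1},t_j])$ in their interior.
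Cut each $[t_{j-1},t_j]$ further into pieces $[r,r']$ of length at most $\delta$.
For each piece, take a longest chain of $\cP_N^d$, with $d=d^{J_j,+}$, between the points associated with $(\gamma(r),r)$ and $(\gamma(r'),r')$.

If $\delta$ is small enough, then for large $N$ this chain stays in the band $b-a\in2N^{-1/3}J_j$.
Indeed, suppose not.
For infinitely many $N$, its interpolation then passes through some $(w,r_N)$, where $w$ is an endpoint of $J_j$, and so
\[
\cM_N^d(\gamma(r),r;\gamma(r'),r')\le\cM_N^d(\gamma(r),r;w,r_N)+\cM_N^d(w,r_N;\gamma(r'),r').
\]
By Lemma~\ref{lem:paths}(i), the same inequality holds for $\cL$ at a limit point of $(r_N)$.
By Lemma~\ref{lem:paths}(ii), $w$ is within distance $C\delta^{5/8}$ of $\gamma([t_{j-1},t_j])$.
This is false for small $\delta$.

By Lemma~\ref{lem:sandwich}, the points of all these chains therefore satisfy $\xi>D_N(\hat a,b)$.
So their concatenation is a chain in $\cQ_N\cap(0,T]^2$.
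The left-hand side of \eqref{eq:lowerT} is thus at least
\[
\sum_{[r,r']}\cL(\gamma(r),r;\gamma(r'),r')-\sum_jc_{J_j}^+\,\nu([t_{j-1},t_j])
\ \ge\ \|\gamma\|_\cL-2\int_{[0,T]}\gamma^2\dd\nu-C\eps.
\]
Since $\gamma(0)=\gamma(T)=0$, the right-hand side equals $\cE_T(\gamma)-C\eps$.
This proves \eqref{eq:lowerT}.

\medskip\noindent\textbf{4. Adding the last indices.}
Let $I:=[T+2N^{-3/4},K_N)$ and $V_N^T:=N^{-1/3}(2N|I|-L_I)_+$, with $L_I$ read in the rescaled coordinates.
When $\Delta_N\le N^{-3/4}$, the points counted by $L_I$ have both coordinates larger than $T$.
They can be appended to any chain in $(0,T]^2$.
So by \eqref{eq:lowerT}, $\liminf_N(X_N+V_N^T)\ge\chi(T)$ almost surely.

By Proposition~\ref{prop:lower} and Lemma~\ref{lem:profile}(iii), there is an absolute constant $C$ such that
\[
\limsup_N\bE[V_N^T]\le C\limsup_N\sum_{k\ge0}\min\big((K_N-T)^{1/3},\pi_N(\Lambda_k)^{1/6}\big)=:\zeta(T).
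\]
Our summability assumptions imply that $\zeta(T)\to0$ as $T\to K$.
Take the times $T_j$ of Lemma~\ref{lem:endpoint}.
For every $\eps>0$, Markov's inequality gives
\[
\limsup_N\bP(X_N<\chi_f-3\eps)\le\bP\big(\chi(T_j)<\chi_f-\eps\big)+\zeta(T_j)/\eps,
\]
and the right-hand side tends to $0$ as $j\to\infty$.
Together with \eqref{eq:upper}, this shows that $X_N\to\chi_f$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fluct}]
For $\tau_n$, combine Theorem~\ref{th:general}(i) with Lemma~\ref{lem:canonical} for $\alpha=1/6$.
For $\sigma_{n,\mu_f}$, combine Theorem~\ref{th:general}(ii) with \eqref{eq:depoisson}, noting that $\sqrt{n\pm n^{3/5}}=\sqrt n+\cO(n^{1/10})$.
Finally, $\chi_f$ is finite and is at most $\cL(0,0;0,K(f))$, whose law is unbounded below.
So $\chi_f$ is not constant.
\end{proof}

\subsection{On the limit law}

The last inequality shows that $\chi_f$ is stochastically dominated by $K(f)^{1/3}$ times a Tracy--Widom variable.
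We end by checking that the potential can change the shape of the law, and not only its location and scale.

\begin{proposition}\label{prop:notTW}
Let $f_\eps$ equal $1$ on $[0,\frac12)$ and $\eps$ on $[\frac12,1)$.
For all small enough $\eps>0$, the law of $\chi_{f_\eps}$ is not an affine image of the GUE Tracy--Widom law.
\end{proposition}

\begin{proof}
Up to scaling by $1/\sqrt2$, the profile of $\pi_{f_\eps}$ is that of Lemma~\ref{lem:discrete} for the two weights $(1,\eps)$.
Taking $u_1=\eps^{-1/2}$ in \eqref{eq:Ktheta} shows that $g_1+g_2\to2$ as $\eps\to0$, so $g_1,g_2\to1$.
Hence $K:=K(f_\eps)\to\sqrt2$, and $\nu_{f_\eps}=w\delta_s$ with $s\to1/\sqrt2$ and $w=\frac{1-\eps}{\eps(K-s)}\to\infty$.
Since geodesics exist,
\[
\chi_{f_\eps}=\max_{x\in\bR}\big\{\cL(0,0;x,s)+\cL(x,s;0,K)-2wx^2\big\}.
\]
By continuity and \eqref{eq:shape}, this converges almost surely and in every $L^p$ to
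\[
\cL(0,0;0,2^{-1/2})+\cL(0,2^{-1/2};0,2^{1/2}).
\]
The limit is a multiple of a sum of two independent Tracy--Widom variables.
Passing from one variable to such a sum multiplies the $j$-th standardized cumulant by $2^{1-j/2}$, whereas an affine map preserves its absolute value.
The Tracy--Widom law is not Gaussian, so it has a non-zero cumulant of some order $j\ge3$.
The claim follows.
\end{proof}

\appendix

\section{Three probabilistic inputs}\label{app}

The first input is the order of the fluctuations in Poisson last passage percolation.
The bound on the length goes back to \cite{BDJ}, and the transversal bound to \cite[Theorem~11.1]{BSS}.
Both follow by integrating the tail estimates of \cite[Section~2]{HS}.

\begin{theorem}\label{th:LPP}
Let $\cP$ be a Poisson process of intensity $1$ on $\bR^2$, and let $\ell\ge1$.
Let $W_\ell$ be the maximum of $|a-b|$ over the points $(a,b)$ of all longest chains of $\cP\cap[0,\ell]^2$.
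Then, for every $p\ge1$,
\[
\big\|\LIS(\cP\cap[0,\ell]^2)-2\ell\big\|_p\le C_p\ell^{1/3}
\qquad\text{and}\qquad
\|W_\ell\|_p\le C_p\ell^{2/3}.
\]
\end{theorem}

The second input is the Poisson case of \cite[Theorem~1.7]{DV}, with $\rho=1$, $\sigma=N^{1/3}$ and the two axes exchanged.
Our use of half-open rectangles changes the passage times by at most $2$, which does not affect the limit.

\begin{theorem}[\cite{DV}]\label{th:DV}
For any sequence $N\to\infty$, Poisson processes $\cP_N$ of intensity $N^2$ can be coupled with a directed landscape $\cL$ so that, almost surely, the functions $\cL_N$ of \eqref{eq:LN} converge to $\cL$ uniformly on compact subsets of $\Rup$.
\end{theorem}

The last input is a standard maximal inequality.

\begin{lemma}\label{lem:doob}
Let $E_1,\dots,E_n$ be independent $\Exp(1)$ variables, and let $g_1,\dots,g_n,\sigma>0$ satisfy $\sum_ig_i^2\le\sigma^2$.
Then, for all $x\ge0$,
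\[
\bP\Big(\max_{j\le n}\Big|\sum_{i\le j}g_i(E_i-1)\Big|>x\sigma\Big)\le3e^{-x/2}.
\]
\end{lemma}

\begin{proof}
For $|t|\le\frac12$ we have $\bE[e^{t(E_1-1)}]=e^{-t}/(1-t)\le e^{t^2}$.
So the two submartingales $\exp\big(\pm\frac1{2\sigma}\sum_{i\le j}g_i(E_i-1)\big)$ have expectation at most $e^{1/4}$, and Doob's inequality gives the result.
\end{proof}

\begin{thebibliography}{DOV22}

\bibitem[BB17]{BB}
R.~Basu and N.~Bhatnagar.
Limit theorems for longest monotone subsequences in random Mallows permutations.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.

\bibitem[BCD25]{BCD}
J.~Borga, S.~Chatterjee and P.~Diaconis.
Permuton and local limits for the Luce model.
Preprint, 2025.

\bibitem[BD26]{BD}
J.~Borga and V.~Dubach.
The longest increasing subsequences of Luce permutations and permutons.
arXiv:2610.30382, 2026.

\bibitem[BDJ99]{BDJ}
J.~Baik, P.~Deift and K.~Johansson.
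On the distribution of the length of the longest increasing subsequence of random permutations.
\emph{J. Amer. Math. Soc.} 12, 1999.

\bibitem[BFW26]{BFW}
J.~Borga, V.~F\'eray and P.~Winkler.
Permutons.
arXiv:2611.12104, 2026.

\bibitem[BP15]{BP}
N.~Bhatnagar and R.~Peled.
Lengths of monotone subsequences in a Mallows permutation.
\emph{Probab. Theory Related Fields} 161, 2015.

\bibitem[BSS14]{BSS}
R.~Basu, V.~Sidoravicius and A.~Sly.
Last passage percolation with a defect line and the solution of the slow bond problem.
arXiv:1408.3464, 2014.

\bibitem[CDK24]{CDK}
S.~Chatterjee, P.~Diaconis and G.~B. Kim.
Enumerative theory for the Tsetlin library.
\emph{J. Algebra} 655, 2024.

\bibitem[DOV22]{DOV}
D.~Dauvergne, J.~Ortmann and B.~Vir\'ag.
The directed landscape.
\emph{Acta Math.} 229, 2022.

\bibitem[DV22]{DV}
D.~Dauvergne and B.~Vir\'ag.
The scaling limit of the longest increasing subsequence.
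arXiv:2104.08210, 2022.

\bibitem[DZ95]{DZ95}
J.-D. Deuschel and O.~Zeitouni.
Limiting curves for i.i.d.\ records.
\emph{Ann. Probab.} 23, 1995.

\bibitem[DZ24]{DZh}
D.~Dauvergne and L.~Zhang.
Characterization of the directed landscape from the KPZ fixed point.
arXiv:2412.13032, 2024.

\bibitem[HS20]{HS}
A.~Hammond and S.~Sarkar.
Modulus of continuity for polymer fluctuations and weight profiles in Poissonian last passage percolation.
\emph{Electron. J. Probab.} 25, 2020.

\bibitem[Kam18]{Kam}
M.~S. Kammoun.
Monotonous subsequences and the descent process of invariant random permutations.
\emph{Electron. J. Probab.} 23, 2018.

\bibitem[LS77]{LS}
B.~F. Logan and L.~A. Shepp.
A variational problem for random Young tableaux.
\emph{Adv. Math.} 26, 1977.

\bibitem[MS13]{MS}
C.~Mueller and S.~Starr.
The length of the longest increasing subsequence of a random Mallows permutation.
\emph{J. Theoret. Probab.} 26, 2013.

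\bibitem[VK77]{VK}
A.~M. Vershik and S.~V. Kerov.
Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux.
\emph{Soviet Math. Dokl.} 18, 1977.

\end{thebibliography}

\end{document}
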